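\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\newcommand{\Prob}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Inverse problems for almost all graphs]{Inverse problems for heat equations and random walks for almost all graphs}
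\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every finite graph is determined by measurements at any two of its vertices. The measurements may be the interior spectral data of the combinatorial Laplacian, the source-to-solution map of the heat equation, or the first passing times of the associated random walk. Uniqueness holds among all finite connected graphs, with no geometric condition. For almost every Schr\"odinger operator with a potential taking the values $0$ and $1$, the spectral data at any single vertex determine both the graph and the potential. The results hold for random graphs on $n$ vertices with arbitrary edge probabilities between $n^{-1/40}$ and $1-n^{-1/40}$, outside an event of stretched exponentially small probability. The proof rests on a quantitative form of unique continuation modulo all primes.
\end{abstract}

\maketitle

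\section{Introduction}

In this paper, we ask how many vertices of an unknown graph $(X,E)$ must be accessible if the graph is to be recovered from a heat flow or a random walk. We show that for almost every graph two vertices are enough, and that it does not matter which two are chosen.

On a compact connected Riemannian manifold, spectral data on an arbitrarily small open set determine the manifold, by the boundary control method that goes back to Belishev and Kurylev \cite{BK}. On graphs the corresponding statement is false. Benjamini, Kozma, Lov\'asz, Romik and Tardos \cite{BKLRT} asked what the returns of a random walk to one vertex reveal about a graph, and found different trees with the same return times. Bl{\aa}sten, Isozaki, Lassas and Lu \cite{BILL2} exhibited two graphs whose Laplacians have identical spectral data on a set $B$ of two vertices.

The positive results rely on geometric assumptions. If the graph is known, coefficients can be recovered from a zero forcing set \cite{WTC,MW}. If it is unknown, it can be recovered within the class of graphs satisfying the Two-Points Condition of \cite{BILL1,BILL2}. This condition asks that every set $S\subset X$ with $|S|\ge2$ contain two points, each of which is the unique point of $S$ nearest to some vertex of $B$. It holds for trees and for many lattices, with suitable sets $B$, but it is very demanding for a typical graph. Indeed, for $S=X\setminus B$ it gives a vertex of $B$ with at most one neighbour outside $B$. Thus $|B|$ is at least the minimum degree, which is $(\frac12-o(1))|X|$ for almost all graphs. Unweighted networks observed at a few nodes were also considered in \cite{NM}, where the data are used to narrow down a search.

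We replace geometry by arithmetic: the Laplacian of a graph is an integer matrix. This point of view comes from the question whether almost all graphs are determined by their spectrum \cite{vDH}. Wang and Xu \cite{WX} studied that question through rational orthogonal matrices, and Xiang \cite{X} recently proved that a uniformly random graph is determined, with probability $1-o(1)$, by its adjacency spectrum together with that of its complement. Xiang's theorem is the closest earlier result to ours. It concerns different data, and its proof uses Seidel switching, a symmetry special to edge probability $\frac12$ that does not respect the Laplacian. We describe the ideas that we share with it in Section \ref{sec-method}.

\subsection{Inverse interior spectral problem} \hfill

\medskip
Let $(X,E)$ be a finite simple graph with edge weights $g_{xy}>0$ and vertex measure $\mu\equiv1$, and let $q$ be a potential on $X$. We consider the operator
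\[
(\cH u)(x)=(-\Delta_X+q)u(x)=\sum_{y\sim x}g_{xy}\big(u(x)-u(y)\big)+q(x)u(x).
\]
We call $\cH$ \emph{integral} if $g$ and $q$ take integer values, of any size. For $g\equiv1$ and $q\equiv0$ it is the combinatorial Laplacian, which we denote by $L$. The \emph{interior spectral data} of $\cH$ on $B\subset X$ are the pairs $(\la_i,\phi_i|_B)_{i=1}^{|X|}$, where $(\phi_i)$ is an orthonormal basis of eigenfunctions with eigenvalues $\la_i$.

\smallskip
\noindent{\bf Inverse interior spectral problem:} Let $\bar\cH$ be an integral operator on a finite graph $(\bar X,\bar E)$ with $B\subset\bar X$. Suppose that, for some choice of eigenfunctions, it has the same interior spectral data on $B$ as $\cH$. Is there a bijection $\bar X\to X$ that fixes $B$ pointwise and carries $\bar\cH$ to $\cH$?

\smallskip
If the answer is yes for every such $\bar\cH$, we say that $\cH$ is \emph{determined from $B$}. Apart from integrality, nothing is assumed about $\bar\cH$.

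\begin{condition}\label{cond}
The vertex set is $X=\{1,\dots,n\}$, and the edges are present independently, with probabilities $\pi_{xy}\in[n^{-1/40},\,1-n^{-1/40}]$.
\end{condition}

The case $\pi_{xy}\equiv\frac12$ is the uniformly random graph. The condition also covers an \emph{arbitrary} graph in which the status of each pair of vertices has been changed independently with probability $n^{-1/40}$. Throughout the paper, $n$ exceeds a large absolute constant.

\begin{theorem}\label{thm-two}
Let $(X,E)$ satisfy Condition \ref{cond}. With probability at least $1-\exp(-n^{1/21})$, the Laplacian $L$ is determined from every set $B\subset X$ of two vertices.
\end{theorem}

When a potential is present, one vertex suffices.

\begin{theorem}\label{thm-one}
Let $(X,E)$ satisfy Condition \ref{cond}. Let the values $q(x)\in\{0,1\}$ be independent of each other and of the graph, with means in $[n^{-1/40},1-n^{-1/40}]$. With probability at least $1-\exp(-n^{1/21})$, the operator $L+q$ is determined from every single vertex $o\in X$. It is also determined, among integral operators, by two spectra: its own, and the one obtained by imposing the Dirichlet condition at $o$.
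\end{theorem}

The last statement is an analogue of Borg's two spectra theorem \cite{Bo}, in which the underlying space is recovered along with the potential. Some discreteness assumption is necessary. If real weights were allowed, tridiagonalizing $L+q$ from the vertex $o$ would give a weighted path with the same data.

\subsection{Heat equations and random walks} \hfill

\medskip
As in \cite{BILL2}, let $\Lambda^c,\Lambda^s,\Lambda^d$ be the source-to-solution maps on $B$, with zero initial value, for the equations
\[
\partial_tu+Lu=f,\qquad i\partial_tu+Lu=f,\qquad u(t+1)-u(t)+Lu(t)=f(t).
\]
We also consider the random walk with transition matrix
\begin{equation}\label{walk}
P=I-L/C,\qquad C\ge\max_{x}\deg(x).
\end{equation}
It crosses each incident edge with probability $1/C$ and otherwise stays where it is. This is the walk in the counterexample of \cite{BILL2}. Let $\tau^+(x,y)$ be the first time $t\ge1$ at which the walk started from $x$ is at $y$.

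\smallskip
\noindent{\bf Inverse problem for diffusion:} Suppose that the number of vertices and the constant $C$ are unknown. Can $(X,E)$ be recovered from one of these processes observed on $B$?

\begin{theorem}\label{thm-walk}
Let $(X,E)$ satisfy Condition \ref{cond}. With probability at least $1-\exp(-n^{1/21})$, the graph is connected and the following holds for every set $B$ of two vertices. Each of the following data determines $(X,E)$ among all finite connected graphs, up to an isomorphism fixing $B$ pointwise.
\begin{enumerate}
\item Any one of the maps $\Lambda^c,\Lambda^s,\Lambda^d$.
\item The probabilities $\Prob(\tau^+(x,y)=t)$, for $x,y\in B$ and $1\le t\le2n$, of a walk \eqref{walk}.
\item Almost surely, the times and places of the visits to $B$ in one realization of a walk \eqref{walk}.
\end{enumerate}
\end{theorem}

The stability of recovering a graph was raised as a question in \cite{BILL2}. In our setting the required accuracy lies between $e^{-cn}$ and $e^{-O(n\log n)}$.

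\begin{proposition}\label{prop-stab}
Let $\pi_{xy}\equiv\frac12$, $C=n$ and $B=\{1,2\}$, with $n$ known. The following statements hold with probability $1-o(1)$.
\begin{enumerate}
\item The numbers $P^t(x,y)$, for $x,y\in B$ and $t\le2n$, determine the graph even if they are given with errors smaller than $\frac12n^{-2n}$.
\item There is a connected graph on $X$, not isomorphic to $(X,E)$, whose transition matrix $\bar P$ satisfies $|P^t(x,y)-\bar P^t(x,y)|\le2(3/4)^{\lfloor n/2\rfloor}$ for all $x,y\in B$ and all $t$.
\end{enumerate}
\end{proposition}

Our theorems concern uniqueness and give no efficient algorithm. They do not cover graphs of bounded degree or the normalized Laplacian, and we do not know whether one vertex suffices when $q\equiv0$.

\subsection{The method}\label{sec-method} \hfill

\medskip
Christoffersen, Luh, Nguyen and Wang \cite{CLNW} showed that, for fixed edge probability, typically no eigenfunction of $L$ vanishes at two vertices. We need a unique continuation property of this kind for solutions with values in $\Q/\Z$. A second integral operator with the same data produces a non-integer unit vector $\theta$ whose evolution vanishes on $B$ modulo $1$. The orbit of $\theta$ generates a finite $\Z[\la]$-module. We prove that this module is small, and that a vector generating a small module is too spread out to have length one.

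The passage from a second graph to isotropic eigenvectors modulo primes is due to Wang and Xu \cite{WX}. For the use of $\Z[\la]$-modules in this context see \cite{LVW,X}. At large primes we follow the strategy of \cite{X}: an isotropic eigenvector forces the prime to divide a discriminant, so there are few candidates, and an independent random vector eliminates them. Our random vector comes from reshuffling the neighbours of two vertices, as in \cite{NW,CLNW}.

There are two main new steps. Proposition \ref{prop-spread} describes the solutions of the eigenvalue equation over all fields and all small finite modules at once. It starts from the greedy selection of \cite{TV,CJMS} and counts the possibilities with Nelson's bound on zero patterns \cite{Ne}. Lemma \ref{lem-depth} controls powers of small primes, including $2$, by a recursion for the resultants of consecutive Dirichlet characteristic polynomials. We also use decoupling \cite{CTV}, and we follow coranks as vertices are added, as in \cite{CTV,FJSS,NW}.

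\medskip
The plan of the paper is as follows. Section \ref{sec-red} reduces Theorems \ref{thm-two} and \ref{thm-one} to a statement about orthogonal matrices. Section \ref{sec-mod} studies solutions with values in modules. Section \ref{sec-uc} deals with unique continuation modulo primes and completes the proof of the two theorems. Theorem \ref{thm-walk} and Proposition \ref{prop-stab} are proved in Section \ref{sec-walk}.

\section{Reduction to a rigidity statement}\label{sec-red}

We fix the parameters
\[
\eps=n^{-1/40},\qquad k=\lfloor n^{1/20}\rfloor,\qquad s=\lfloor n^{1/3}\rfloor.
\]
All implied constants are absolute. We write $a_{xy}$ for the edge indicators, $e_x$ for the coordinate vectors, and $L[U]$ for the principal submatrix on $U\subset X$. The product $u\cdot v=\sum_xu(x)v(x)$ is always bilinear. Let $X_j=\{1,\dots,j\}$ and
\[
K_j=L[X_j],\qquad f_j(\la)=\det(\la-K_j),\qquad b_j=(a_{x,j+1})_{x\in X_j},
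\]
so that
\begin{equation}\label{border}
K_{j+1}=\begin{pmatrix}K_j&-b_j\\-b_j^T&\deg(j+1)\end{pmatrix}.
\end{equation}
We abbreviate $K=K_{n-2}$ and $b=b_{n-2}$.

\begin{proposition}\label{prop-rigid}
Under Condition \ref{cond}, the following statements hold with probability at least $1-n^{O(1)}e^{-k}$.
\begin{enumerate}
\item The vectors $b,Kb,K^2b,\dots$ span $\R^{n-2}$.
\item Every real orthogonal matrix $Q$ for which $Q^TKQ$ and $Q^Tb$ have integer entries is a signed permutation matrix.
\end{enumerate}
\end{proposition}

The proof occupies the next two sections.

\begin{proof}[Proof of Theorem \ref{thm-two}]
Condition \ref{cond} is invariant under relabelling. By a union bound, we may assume that the conclusions of Proposition \ref{prop-rigid} hold whichever two vertices are labelled $n-1$ and $n$. Let $B=\{n-1,n\}$, and let $\bar\cH$ have the same data as $L$. The orthogonal map $U$ given by $U\bar\phi_i=\phi_i$ satisfies
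\begin{equation}\label{intertwine}
U^TLU=\bar\cH,\qquad Ue_x=e_x\quad\text{for }x\in B.
\end{equation}
Hence $U=Q\oplus I_2$, where $Q^TKQ$ and $-Q^Tb$ are blocks of $\bar\cH$. So $U$ is a signed permutation matrix. The off-diagonal entries of both $L$ and $\bar\cH$ are nonpositive, and therefore \eqref{intertwine} remains true when the signs in $U$ are removed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-one}]
Add a vertex $n+1$ and join it to those $x$ with $q(x)=1$. The enlarged graph satisfies Condition \ref{cond}, and $L+q$ is the principal submatrix of its Laplacian on $X$. Label $o$ as $n$, apply Proposition \ref{prop-rigid} to the enlarged graph, and take a union bound over $o$. The preceding proof, with $U=Q\oplus1$, gives the first claim.

By part (1) of the proposition, $e_o$ is a cyclic vector of $L+q$, so the eigenvalues are simple. The quotient of the two characteristic polynomials is $\sum_i\phi_i(o)^2/(\la-\la_i)$. Thus the two spectra determine the interior spectral data on $\{o\}$, up to the signs of the eigenfunctions.
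\end{proof}

\section{Solutions with values in modules}\label{sec-mod}

\subsection{Reshuffling neighbours} \hfill

\medskip
Let $n_0=n-2-40k$, and let $n_0\le j\le n-2$. Denote by $\cF_j$ the $\sigma$-algebra generated by the sums $c_x=a_{x,j+1}+a_{xn}$, $x\in X_j$, and by all edge indicators other than those between $X_j$ and $\{j+1,n\}$. The matrices $K_i$, $i\le j$, are $\cF_j$-measurable. Put
\[
J=J_j=\{x\in X_j:c_x=1\}.
\]
Given $\cF_j$, the entries $b_j(x)$, $x\in J$, are independent Bernoulli variables with means in $[\eps^2,1-\eps^2]$. The other entries of $b_j$ are known, and so is $\deg(j+1)-\sum_xb_j(x)$.

\begin{definition}
A $\Z[\la]$-module $\cA$ is \emph{admissible} if it has at most $e^s$ elements, or if it is a field on which $\la$ acts as multiplication by an element. A \emph{partial solution} is a function $u$ from $X_j$ to an admissible module such that $(K_ju)(x)=\la u(x)$ for all but at most $s$ vertices $x\in X_j$. We denote by $\langle u\rangle$ the submodule generated by its values. We call $u$ \emph{spread} if $\langle u\rangle$ is finite and every nontrivial character $\chi$ of the group $\langle u\rangle$ satisfies $\operatorname{Re}\chi(u(x))\le\frac12$ for at least $|J|/10$ vertices $x\in J$.
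\end{definition}

\begin{proposition}\label{prop-spread}
Let $\cG_j\in\cF_j$ be the event that $|J|\ge\eps n/2$ and that every partial solution $u$ is spread or satisfies
\begin{equation}\label{tiny}
\max_a\,\Prob(b_j\cdot u=a\mid\cF_j)<e^{-s}.
\end{equation}
Then $\Prob(\cG_j)\ge1-e^{-\sqrt n}$.
\end{proposition}

Note that \eqref{tiny} is impossible in a module with at most $e^s$ elements.

\subsection{Three lemmas} \hfill

\medskip
A \emph{zero pattern} of a list of integer polynomials is the set of indices of those which vanish at a given point with coordinates in a given field. The following bound is an immediate consequence of \cite[Theorem 2.1]{Ne}.

\begin{lemma}[Nelson]\label{lem-zero}
Let $N,d,h\ge2$ and $m\ge1$. A list of at most $N$ integer polynomials in $m$ variables, with degrees at most $d$ and coefficients at most $2^h$ in absolute value, has at most $(Ndh)^{O(m)}$ zero patterns over all fields together.
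\end{lemma}

Recall that a symmetric matrix over a field has an invertible principal submatrix whose order equals its rank, and that deleting a row and a column changes the corank by at most one.

\begin{lemma}\label{lem-mult}
Let $U\subset X$ and $r_0\ge k$, and condition on all edges not contained in $U$. The probability that $L[U]-z$ has corank at least $r_0$ for some element $z$ of some field is at most $\exp(-\eps r_0^2/4)$.
\end{lemma}

\begin{proof}
Suppose that the corank is $r$. Then $U=V\sqcup Z$, where $|Z|=r$, the matrix $L[V]-z$ is invertible, and its Schur complement vanishes. Fix $Z$ and expose all edges not contained in $Z$. This determines the integer polynomials
\[
F_{yy'}(\la)=L_{yV}\operatorname{adj}(L[V]-\la)L_{Vy'},\qquad y\ne y'\in Z,
\]
which have degree at most $n$ and coefficients of size $n^{O(n)}$. Since the Schur complement vanishes, $a_{yy'}=0$ if and only if $F_{yy'}(z)=0$. By Lemma \ref{lem-zero}, only $n^{O(1)}$ graphs on $Z$ are possible. The probability in question is thus at most $\sum_{r\ge r_0}n^{r+O(1)}(1-\eps)^{r(r-1)/2}$. This suffices because $\eps k/\log n\to\infty$.
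\end{proof}

Put $\eta=\eps^2/16$. To elements $\alpha_1,\dots,\alpha_m$ of an abelian group we associate the law $\nu$ of $\sum_i\xi_i\alpha_i$, where the $\xi_i$ are independent and equal $1,-1,0$ with probabilities $\eta/2,\eta/2,1-\eta$. Its Fourier transform is positive, and
\begin{equation}\label{fourier}
\widehat\nu(\chi)=\prod_i\Big(1-\frac\eta2|1-\chi(\alpha_i)|^2\Big),\qquad
\nu(0)-\nu(a)=\frac12\int\widehat\nu(\chi)\,|1-\chi(a)|^2\,d\chi,
\end{equation}
where $d\chi$ is the Haar probability measure on the dual group. In particular, the function $(\nu(0)-\nu(a))^{1/2}$ is subadditive in $a$.

\begin{lemma}\label{lem-pairs}
Let $\beta_y$, $y\in S$, be independent Bernoulli variables with means in $[\eps^2,1-\eps^2]$, and let $w$ map $S$ to an abelian group. Let $\alpha_i=w(y_i)-w(y_i')$, where each element of $S$ occurs in at most two of the pairs $(y_i,y_i')$. Then $\Prob(\sum_y\beta_yw(y)=a)\le\nu(0)$ for every $a$.
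\end{lemma}

\begin{proof}
For $|\omega|=1$ and $0\le t\le1$ we have $|1-t+t\omega|^2=1-t(1-t)|1-\omega|^2$. Hence
\begin{equation}\label{char}
\Big|\Ex\,\chi\Big(\sum_y\beta_yw(y)\Big)\Big|\le\exp\Big(-\frac{\eps^2}4\sum_y|1-\chi(w(y))|^2\Big).
\end{equation}
Moreover $\sum_i|1-\chi(\alpha_i)|^2\le4\sum_y|1-\chi(w(y))|^2$. So \eqref{char} is at most $\prod_i\exp(-\eta|1-\chi(\alpha_i)|^2)\le\widehat\nu(\chi)$. Fourier inversion gives the claim.
\end{proof}

\subsection{Proof of Proposition \ref{prop-spread}} \hfill

\medskip
Condition on all edges at $j+1$ and $n$, and put $X^\circ=X\setminus\{j+1,n\}$. By Chernoff's inequality, we may assume that $|J|\ge\eps n/2$ and that $c_x=0$ for more than $s$ vertices $x\in X_j$. By Lemma \ref{lem-mult}, we may discard the event that
\begin{equation}\label{discard}
L[X^\circ\setminus J]-z\ \text{ has corank at least $s$ for some element $z$ of some field.}
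\end{equation}
The probability lost so far is $o(e^{-\sqrt n})$.

Suppose that a partial solution $u$ is not spread and violates \eqref{tiny}. Extend it by zero to $X$. Let $T$ consist of $X\setminus X_j$ and the at most $s$ exceptional vertices. Then $|T|\le2s$ and
\begin{equation}\label{eq}
\sum_{y}a_{xy}\big(u(x)-u(y)\big)=\la u(x),\qquad x\notin T.
\end{equation}
We first find a short description of $u$ on most of $J$, and then take a union bound.

\smallskip
\noindent{\bf Step 1: selection of pairs.}
Let $\gamma=\eta/100$. We build a list of disjoint pairs $(y_i,y_i')$ in $J\setminus T$, and let $\nu$ be the law associated with $\alpha_i=u(y_i)-u(y_i')$. As long as two unused vertices $y,y'\in J\setminus T$ satisfy $\nu(u(y)-u(y'))<(1-\gamma)\nu(0)$, we append them to the list. This multiplies $\nu(0)$ by at most $1-\eta\gamma$. Since \eqref{tiny} fails, Lemma \ref{lem-pairs} gives $\nu(0)\ge e^{-s}$ at all times. Hence the process stops with $m\le s/(\eta\gamma)=O(n^{13/30})$ pairs. For the final list put
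\[
\rho=\nu(0),\qquad D=\{a:\nu(a)\ge(1-\gamma)\rho\},\qquad H=D+D.
\]
The set $D$ is symmetric and contains $0$. Fix an unused $x_0\in J\setminus T$. Then $u(x)-u(x_0)\in D$ for every unused $x\in J\setminus T$. By subadditivity, $\nu\ge(1-4\gamma)\rho$ on $H$, and so
\begin{equation}\label{sizeH}
\rho|H|\le(1-4\gamma)^{-1}.
\end{equation}

If $|H|<\frac32|D|$, then $H$ is a subgroup, by a classical argument of Freiman. Indeed, any two translates $D+d$ and $D+d'$ with $d,d'\in D$ lie in $H$, so $|D\cap(D+a)|>|D|/2$ for all $a\in H=D-D$. Thus for $a,a'\in H$ the sets $D+a$ and $D+a'$ meet, which gives $a-a'\in H$. This leaves three cases.

\emph{Case A: $|H|\ge\frac32|D|$.} Put $\rho^*=\rho$. By \eqref{sizeH}, we have $\rho^*|D|\le1-\eta/2$.

\emph{Case B: $H$ is a subgroup, and $u(y)-u(x_0)\notin H$ for some $y\in X^\circ$.} Append the pair $(y,x_0)$ to the list. Let $\nu^*$ be the new law and $\rho^*=\nu^*(0)\ge\rho/2$. Conditioning on all but the last step shows that $\nu^*(H)\le1-\eta$. Since $\widehat{\nu^*}\le\widehat\nu$, formula \eqref{fourier} gives
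\[
\rho^*-\nu^*(a)\le\rho-\nu(a)\le8\gamma\rho^*,\qquad a\in H.
\]
Therefore $\rho^*|D|\le\rho^*|H|\le(1-\eta)/(1-8\gamma)\le1-\eta/2$.

\emph{Case C: $H$ is a subgroup, and $u(X^\circ)\subset u(x_0)+H$.} Put $\rho^*=\rho$. We claim that $H=\langle u\rangle$. The group $H$ contains the $\alpha_i$ and lies in the support of $\nu$, so it is generated by the $\alpha_i$. As $u$ vanishes at $j+1$ and $n$, equation \eqref{eq} gives $\la u(x)\equiv c_xu(x)$ modulo $H$ for $x\notin T$. Since $c_x=1$ on $J$, we get $\la\alpha_i\in H$, and $H$ is a submodule. Take $x_1\notin T$ with $c_{x_1}=0$. Then
\[
u(x_0)\equiv\la u(x_0)\equiv\la u(x_1)\equiv0\pmod H,
\]
which proves the claim. Since $u$ is not spread, there is a nontrivial character $\chi$ of $H$ such that $u$ maps more than $\frac9{10}$ of $J$ into the set $\{\operatorname{Re}\chi>\frac12\}$. This set has at most $\frac23|H|$ elements, because $\chi$ has mean zero.

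\smallskip
\noindent{\bf Step 2: counting descriptions.}
Let $S\subset X^\circ$ consist of $x_0$ and the vertices in the list. Then $|S\cup T|\le M$ for a fixed number $M=O(n^{13/30})$ with $M\ge s$. The rest of $X$ splits into
\[
J'=J\setminus(S\cup T),\qquad W=X\setminus(J\cup S\cup T),
\]
and $|J'|\ge0.99|J|$.

The \emph{skeleton} of $u$ consists of the case, the set $T$, the vertex $x_0$, the list of pairs, and the set of all relations $\sum_i\omega_i\alpha_i=0$ with integers $|\omega_i|\le3$. There are $e^{O(M^2)}$ skeletons. For fields this follows from Lemma \ref{lem-zero}. For finite modules, note that there are at most $e^{2s}$ abelian groups of order at most $e^s$. Each has at most $e^{2s^2}$ endomorphisms, and allows at most $e^{sM}$ choices of $u|_{S\cup T}$.

The elements of $H$ have the form $\sum_i\omega_i\alpha_i$ with $\omega_i\in\{0,\pm1\}$. The skeleton determines $\rho^*$, the sets $D$ and $H$ as sets of classes of such vectors $\omega$, and, in Case C, the group law of $H$. The \emph{code} of $u$ is the map which sends $x\in J'$ to the class of $u(x)-u(x_0)$. For a given skeleton there are at most $|D|^{|J'|}$ codes in Cases A and B. In Case C, we choose $\chi$ and $u(x_0)\in H$ and apply Hoeffding's inequality. This leaves at most $|H|^{|J'|+2}e^{-|J'|/20}$ codes. By \eqref{sizeH} and the bounds of Step 1, in every case
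\begin{equation}\label{gain}
(\text{number of codes})\cdot(\rho^*)^{|J'|}\le4e^{2s}e^{-\eta|J'|/2}.
\end{equation}

\smallskip
\noindent{\bf Step 3: the union bound.}
Fix a skeleton and a code, and expose all edges except those between $J'$ and $S$. In particular, all edges at $W$ are exposed. Outside the event \eqref{discard}, the matrix $L[W]-z$ has corank at most $2M$ for all $z$ in all fields. We consider only exposures with this property.

A \emph{candidate} is a function $u$ from $X$ to an admissible module which has the prescribed relations and code, and which satisfies \eqref{eq} on $W$. For $x\in J'$, let $E_x(u)\subset\{0,1\}^S$ be the set of values of $(a_{xy})_{y\in S}$ for which \eqref{eq} holds at $x$. Lemma \ref{lem-pairs}, with $w(y)=u(y)-u(x)$, shows that $E_x(u)$ has probability at most $\rho^*$. These events are independent for different $x\in J'$.

We claim that the candidates give only $e^{O(M^2)}$ different families $(E_x(u))_{x\in J'}$.

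Consider first modules with at most $e^s$ elements. There are $e^{O(M^2)}$ choices of $\cA$ and $u|_{S\cup T}$, and the code then gives $u|_{J'}$. The restriction $u|_W$ lies in a coset of the kernel of $L[W]-\la$ on $\cA^W$. The composition factors of $\cA$ are finite fields, so this kernel has at most $|\cA|^{2M}$ elements.

Now consider a field, on which $\la$ acts as $z$. Choose $Z\subset W$ with $|Z|\le2M$ such that $\delta=\det(L[W\setminus Z]-z)\ne0$. There are $n^{O(M)}$ choices. Regard $z$ and the values of $u$ on $S\cup T\cup Z$ as variables. By the code and Cramer's rule, each value of $\delta u$ is a known integer polynomial in these $O(M)$ variables, of degree $O(n)$ and with coefficients of size $n^{O(n)}$. The same is true of equation \eqref{eq} multiplied by $\delta$, for each $x\in J'$ and each element of $\{0,1\}^S$. The family $(E_x(u))$ is a zero pattern of these at most $n2^M$ polynomials. Lemma \ref{lem-zero} proves the claim.

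Summing over skeletons, codes and families, and using \eqref{gain}, we bound the remaining probability by $\exp(O(M^2)-\eta\eps n/5)$. Since $M^2=O(n^{13/15})$ and $\eta\eps n=n^{37/40}/16$, the proposition follows. \qed

\subsection{Adding one vertex} \hfill

\medskip
In this subsection we condition on $\cF_j$ and assume that $\cG_j$ holds. If $u$ is spread and $\chi$ is a nontrivial character of $\langle u\rangle$, then \eqref{char} gives
\begin{equation}\label{lin-char}
|\Ex\,\chi(b_j\cdot u)|\le e^{-\sqrt n},
\end{equation}
even after conditioning on any $s$ entries of $b_j$. Consequently every partial solution satisfies
\begin{equation}\label{lin}
\Prob(b_j\cdot u=0)\le|\langle u\rangle|^{-1}+e^{-s},
\end{equation}
with the convention $\infty^{-1}=0$.

Let $R=R_1\times\dots\times R_h$ be a finite quotient ring of $\Z[\la]$, with local factors $R_i$. Let $r_i$ be the corank of $K_j-\la$ over the residue field of $R_i$. Choose $Z_i\subset X_j$ with $|Z_i|=r_i$ such that the block $(K_j-\la)[X_j\setminus Z_i]$ is invertible over $R_i$. The Schur complement of this block in $K_{j+1}-\la$ has the form
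\begin{equation}\label{schur}
\begin{pmatrix}\Sigma_i&\beta_i\\ \beta_i^T&\sigma_i\end{pmatrix},\qquad\beta_i\in R_i^{Z_i},\quad\sigma_i\in R_i.
\end{equation}
Here $\Sigma_i$ is $\cF_j$-measurable and vanishes over the residue field. We write $\beta=(\beta_i)\in\cA:=\prod_iR_i^{Z_i}$ and $\sigma=(\sigma_i)\in R$.

\begin{lemma}\label{lem-border}
Suppose that $(1+\sum_ir_i)\log|R|\le k^{9/2}$. Then the law of $(\beta,\sigma)$ is within $e^{-k^5}$ in total variation of a law under which $\beta$ is uniform on $\cA$, and the conditional law of $\sigma$ given $\beta$ is invariant under translations by $2R$.
\end{lemma}

\begin{proof}
Let $G_i$ be the inverse of the chosen block, extended by zeros to $X_j\times X_j$, and regard $G=(G_i)$ as a symmetric matrix over $R$. Let $u_i(x)\in R_i^{Z_i}$ be the row $x$ of $I-G_i(K_j-\la)$, restricted to the columns in $Z_i$, and put $u=(u_i)$. Then
\[
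\beta=-b_j\cdot u,\qquad\sigma=\deg(j+1)-\la-b_j\cdot Gb_j.
\]
The function $u$ solves the eigenvalue equation outside $Z=\bigcup_iZ_i$, and the values of $u_i$ on $Z_i$ form the standard basis. Since $R$ is a quotient of $\Z[\la]$, it follows that $\langle u\rangle=\cA$. By \eqref{lin-char}, the law of $\beta$ is within $|\cA|e^{-\sqrt n}$ of uniform.

Let $\chi$ and $\psi$ be characters of $\cA$ and $R$ with $\psi^2\ne1$. Choose $J^*\subset J\setminus Z$ of size $\lfloor s/2\rfloor$, and write $b_j=b'+b''$, where $b'$ is the part supported on $J^*$. Let $w$ be the difference of two independent copies of $b'$. Both $\beta$ and $\deg(j+1)$ are affine in $b_j$, so the Cauchy--Schwarz inequality gives
\[
|\Ex\,\chi(\beta)\psi(\sigma)|^2\le\Ex_{b''}\big|\Ex_{b'}\chi(\beta)\psi(\sigma)\big|^2\le\Ex_w\big|\Ex_{b''}\psi^2(b''\cdot Gw)\big|.
\]
We have $(K_j-\la)Gw=w$ outside $Z$. Hence $Gw$ is a partial solution with values in $R$. If $w\ne0$, then $\langle Gw\rangle$ contains $\pm1$ and equals $R$, and \eqref{lin-char} applies. Also $\Prob(w=0)\le(1-\eps^2)^{|J^*|}$. Since $\eps^2s\sim n^{17/60}$, we obtain
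\[
|\Ex\,\chi(\beta)\psi(\sigma)|\le\exp(-n^{0.28}).
\]

Now add to $\sigma$ an independent uniform element of $2R$. This preserves the Fourier coefficients with $\psi^2=1$ and removes all others. It therefore changes the law by at most $|\cA||R|\exp(-n^{0.28})$. Finally, replace the marginal law of $\beta$ by the uniform one. The lemma follows, since $|\cA||R|\le\exp(k^{9/2})$ and $k^5\le n^{1/4}$.
\end{proof}

\section{Unique continuation modulo primes}\label{sec-uc}

Every maximal ideal of $\Z[\la]$ has the form $\fm=(p,\varphi)$, where $p$ is a prime and $\varphi$ is monic and irreducible modulo $p$. Its residue field $\F_\fm$ has $N(\fm)=p^{\deg\varphi}$ elements. We call $\fm$ \emph{small} if $N(\fm)\le e^k$ and \emph{large} otherwise. At most $N$ maximal ideals have $N(\fm)=N$, so there are at most $e^{2k}$ small ones. Let $r_j(\fm)$ be the corank of $K_j-\la$ over $\F_\fm$.

Let $\cE$ be the event that $K_{n_0}-z$ has corank less than $k$ for all $z$ in all fields. It belongs to every $\cF_j$, and $\Prob(\cE^c)\le e^{-k}$ by Lemma \ref{lem-mult}. On $\cE$, the corank of $K_j-z$ is less than $k+j-n_0$, and hence at most $41k$ for $j\le n-1$. The events $\cE^c$ and $\cG_j^c$ have total probability $O(e^{-k})$. In the union bounds below they are removed once and for all.

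We will repeatedly use the following consequence of \eqref{border}, valid over any field:
\begin{equation}\label{drop}
\text{if $b_j\not\perp\ker(K_j-z)$, then }\dim\ker(K_{j+1}-z)=\dim\ker(K_j-z)-1.
\end{equation}
Indeed, a null vector $(v,t)$ of $K_{j+1}-z$ satisfies $(K_j-z)v=tb_j$. Pairing with $\ker(K_j-z)$ gives $t=0$, and the remaining conditions are $v\in\ker(K_j-z)$ and $b_j\cdot v=0$.

\subsection{Large ideals} \hfill

\medskip
A vector $u$ is \emph{isotropic} if $u\cdot u=0$. An isotropic eigenvector of a symmetric matrix belongs to a multiple root of the characteristic polynomial. For if the eigenspace is the line through $u$, then $u$ lies in its orthogonal complement, which is the range of the shifted matrix.

\begin{lemma}\label{lem-large}
With probability at least $1-n^{O(1)}e^{-k}$, Proposition \ref{prop-rigid}(1) holds, and for no large $\fm$ does $K-\la$ have a nonzero isotropic null vector over $\F_\fm$ that is orthogonal to $b$.
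\end{lemma}

\begin{proof}
For each $j$ and each real eigenvalue of $K_j$, choose an eigenvector $u$ as a function of $K_j$. The module $\langle u\rangle$ is infinite. By \eqref{lin}, we may assume that $b_j\cdot u\ne0$ for all these choices. By \eqref{drop}, every positive multiplicity then decreases at each step, while new eigenvalues are simple. Hence $K_j$ has simple spectrum for $n_0+k\le j\le n-2$. No eigenvector of $K$ is orthogonal to $b$, which proves the first claim.

For $j\ge n_0+k$, call a large ideal $(p,\varphi)$ \emph{critical at step $j$} if $\varphi^2$ divides $f_j$ modulo $p$. Then $p$ divides the discriminant of $f_j$. When $K_j$ has simple spectrum, this is a nonzero integer of size at most $(2n)^{n^2}$, so at most $n^4$ ideals are critical. For each of them choose a nonzero null vector $u$ of $K_j-\la$ over $\F_\fm$. As $\langle u\rangle=\F_\fm$, the conditional probability that $b_j\cdot u=0$ is at most $2e^{-k}$. We may therefore assume that $r_{j+1}(\fm)=r_j(\fm)-1$ whenever $\fm$ is critical at step $j$. If a large $\fm$ is not critical, then $r_j(\fm)\le1$ and $r_{j+1}(\fm)\le2$. It follows that $r_j(\fm)\le2$ for all large $\fm$ and all $j\ge n_0+3k$.

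Suppose that $r_{n-2}(\fm)=2$. Then $\fm$ was not critical at step $n-3$. The null space of $K-\la$ contains a nonzero vector whose last coordinate vanishes. This is a null vector of $K_{n-3}-\la$, so it is not isotropic. Thus the quadratic form $u\cdot u$ is not identically zero on the null space.

We have shown that, for every large $\fm$, the null space of $K-\la$ contains at most two isotropic lines, and none unless $\fm$ is critical at step $n-2$. This is a property of $K$ alone. Applying \eqref{lin} with $j=n-2$ to these at most $2n^4$ lines completes the proof.
\end{proof}

\subsection{Small ideals} \hfill

\medskip
At small ideals we do not rule out failures of unique continuation, but bound their number and their depth. Call $\fm$ \emph{unobserved} if $K-\la$ has a nonzero null vector over $\F_\fm$ that is orthogonal to $b$.

\begin{lemma}\label{lem-few}
With probability $1-O(e^{-k})$, fewer than $100k$ small ideals are unobserved.
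\end{lemma}

\begin{proof}
Let $h=100k$, fix distinct small ideals $\fm_1,\dots,\fm_h$, and put $N_i=N(\fm_i)$. On $\cE\cap\cG_j$, Lemma \ref{lem-border} applies to $R=\prod_i\F_{\fm_i}$. Under the approximating law, all the $\beta_i$, together with the $\sigma_i$ for which $N_i$ is odd, are independent and uniform.

The ideal $\fm_i$ is unobserved exactly when $r_{n-2}(\fm_i)\ge2$, or $r_{n-2}(\fm_i)=1$ and $\beta_i=0$ at step $n-2$. Hence
\begin{equation}\label{last}
\Prob\big(\cE\cap\{\text{all $\fm_i$ are unobserved}\}\big)\le\Ex\Big[\mathbf 1_\cE\prod_iN_i^{r_{n-2}(\fm_i)-2}\Big]+2e^{-k^5}.
\end{equation}

In \eqref{schur} we have $\Sigma_i=0$. So the corank $r$ decreases by one if $\beta_i\ne0$, increases by one if $\beta_i=0$ and $\sigma_i=0$, and is unchanged otherwise. For even $N_i$, we bound the new corank by $r+1$ whenever $\beta_i=0$. Under the approximating law, the variables $N_i^{r_{j+1}(\fm_i)}$ are then bounded above by independent variables with means at most $N_i^{r_j(\fm_i)-1}+\kappa_i$. Here $\kappa_i=2$ for odd $N_i$, and $\kappa_i=N_i$ for even $N_i$. For constants $A_i,A_i'\in[0,1]$ this gives
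\[
\Ex\Big[\mathbf 1_\cE\prod_i\big(A_iN_i^{r_{j+1}(\fm_i)}+A_i'\big)\Big]
\le\Ex\Big[\mathbf 1_\cE\prod_i\Big(\frac{A_i}{N_i}N_i^{r_j(\fm_i)}+A_i\kappa_i+A_i'\Big)\Big]+e^{-k^5/2}.
\]
The error term accounts for the approximation and for $\cG_j^c$, as the products are at most $e^{O(k^3)}$ on $\cE$.

Start from $A_i=N_i^{-2}$ and $A_i'=0$, and iterate down to $j=n_0$, where $r_{n_0}(\fm_i)<k$. The constant terms never exceed $2\kappa_iN_i^{-2}\le1$. We find that \eqref{last} is at most $\prod_iw(\fm_i)+e^{-k^5/3}$, where $w(\fm_i)=(1+2\kappa_i)N_i^{-2}$. Furthermore,
\[
\sum_{\fm\text{ small}}w(\fm)\le\sum_{N\le e^k}\frac5N+\sum_{d\ge1:\,2^d\le e^k}3\le10k.
\]
Summing over all sets of $h$ small ideals gives at most $(10k)^h/h!+e^{2kh-k^5/3}\le e^{-k}$.
\end{proof}

\begin{lemma}\label{lem-depth}
With probability at least $1-n^{O(1)}e^{-k}$, the following holds for every small $\fm$. A cyclic $\Z[\la]$-module annihilated by $f_{n-2}$, by $f_{n-1}$ and by a power of $\fm$ has at most $e^{O(k^5)}$ elements.
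\end{lemma}

\begin{proof}
Fix a small ideal $\fm=(p,\varphi)$ and write $r_j=r_j(\fm)$. It suffices to bound the probability of failure, within $\cE\cap\bigcap_j\cG_j$, by $n^{O(1)}e^{-3k}$. Let $v$ be the valuation on $\overline{\Q}_p$ with $v(p)=1$, and let $\zeta\in\overline{\Q}_p$ be a root of $\varphi$.

\smallskip
\noindent{\bf Step 1: the corank vanishes at some step.}
A basis of the null space of $K_j-\la$ over $\F_\fm$ defines a partial solution whose values generate $\F_\fm^{r_j}$. Suppose that $r_j\ge1$ and that $\cE\cap\cG_j$ holds. By \eqref{lin} and \eqref{drop}, the corank decreases except with conditional probability at most $2^{-r_j}+e^{-s}$. Put $V(0)=0$ and $V(r)=(3/2)^r$ for $r\ge1$. Then
\[
\Ex[V(r_{j+1})\mid\cF_j]\le0.9\,V(r_j),
\]
since, up to $O(e^{-s})$, the ratio is at most $3/4$ for $r_j=1$ and at most $7/8$ for $r_j\ge2$. Let $Y_j$ equal $V(r_j)$ if $\cE$ holds and $r_{n_0},\dots,r_j\ge1$, and zero otherwise. Then $\Ex Y_{j+1}\le0.9\,\Ex Y_j+e^{O(k)-\sqrt n}$, and hence
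\[
\Ex Y_{n-2}\le(3/2)^k(0.9)^{40k}+e^{O(k)-\sqrt n}\le e^{-3k}.
\]
We may thus assume that $r_i=0$, that is, $v(f_i(\zeta))=0$, for some $i\in[n_0,n-2]$.

\smallskip
\noindent{\bf Step 2: the values $f_j(\zeta)$.}
Apply Lemma \ref{lem-border} to the local ring
\[
R=\Z[\la]/(p^{300k^2},\varphi)=\Z_p[\zeta]/(p^{300k^2}),
\]
which satisfies $\log|R|\le300k^3$. By \eqref{schur}, in $R$ we have $-f_{j+1}=\sigma f_j+F(\beta)$, where the function $F$ is determined by $\cF_j$. Suppose that $v(f_j(\zeta))\le200k^2$. Given $\beta$, the inequality
\[
v(f_{j+1}(\zeta))>v(f_j(\zeta))+5k
\]
confines $\sigma$ to one residue class modulo $p^{5k+1}$. The image of $2R$ in $R/p^{5k+1}R$ has at least $2^{5k}$ elements. So the inequality has conditional probability at most $2^{-5k}+e^{-k^5}\le e^{-3k}$. Excluding these events for all $j$, and starting from the index $i$, we get
\begin{equation}\label{value}
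v(f_j(\zeta))\le200k^2,\qquad i\le j\le n-2.
\end{equation}

\smallskip
\noindent{\bf Step 3: $p$-adic eigenvectors.}
Let $\cZ_j$ be the multiset of roots $z\in\overline{\Q}_p$ of $f_j$ with $v(\varphi(z))>0$. For each such $z$, choose an eigenvector $u_z$ of $K_j$ with $\min_xv(u_z(x))=0$, and put $\delta=\min\{1,v(\varphi(z))\}$. Let $\bar u$ be the reduction of $u_z$ modulo the ideal $\{a:v(a)>5k\delta\}$, with $\la$ acting as $z$.

The module $\langle\bar u\rangle$ is annihilated by $p^{5k+1}$ and $\varphi^{5k+1}$. It is a quotient of the cokernel of $K_j-\la$ over $\Z[\la]$, so by Nakayama's lemma it is generated by $r_j\le41k$ elements. Its order is therefore at most $N(\fm)^{41k(5k+1)^2}=e^{O(k^4)}$, and it is admissible. On the other hand, it is not annihilated by $\fm^{5k}$, so it has at least $2^{5k+1}$ elements. By \eqref{lin}, the conditional probability that $b_j\cdot\bar u=0$ is at most $e^{-3k}$. We may thus assume that
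\begin{equation}\label{padic}
v(b_j\cdot u_z)\le5k\,v(\varphi(z))\qquad\text{for all $j$ and all }z\in\cZ_j.
\end{equation}

\smallskip
\noindent{\bf Step 4: a recursion for resultants.}
For $z\in\cZ_j$ we have $\operatorname{adj}(z-K_j)=c\,u_zu_z^T$ with a scalar $c$, which is zero if the corank exceeds one. By \eqref{border},
\[
f_{j+1}(z)=-c\,(b_j\cdot u_z)^2,\qquad f_{j-1}(z)=c\,u_z(j)^2.
\]
Together with \eqref{padic}, this yields
\begin{equation}\label{rec}
v(f_{j+1}(z))\le v(f_{j-1}(z))+10k\,v(\varphi(z)).
\end{equation}
A root in $\cZ_j$ differs by a unit from every root of $f_{j+1}$ outside $\cZ_{j+1}$, and the same holds with $j$ and $j+1$ interchanged. Hence
\[
I_j:=\sum_{z\in\cZ_j}v(f_{j+1}(z))=\sum_{z\in\cZ_j}\sum_{z'\in\cZ_{j+1}}v(z-z')=\sum_{z'\in\cZ_{j+1}}v(f_j(z')).
\]
Computing the resultant of $f_j$ and $\varphi$ in two ways gives $\sum_{z\in\cZ_j}v(\varphi(z))=v(f_j(\zeta))\deg\varphi$. We sum \eqref{rec} over $\cZ_j$ and use \eqref{value} to obtain
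\[
I_j\le I_{j-1}+2000k^3\deg\varphi,\qquad i<j\le n-2.
\]
Since $\cZ_i$ is empty, $I_i=0$. Therefore $I_{n-2}=O(k^4)\deg\varphi$.

Finally, let $\Phi=\prod_{z\in\cZ_{n-2}}(\la-z)\in\Z_p[\la]$. The cofactor $f_{n-2}/\Phi$ is prime to $\varphi$ modulo $p$, so it acts invertibly on the module in the statement. That module is thus a quotient of $\Z_p[\la]/(\Phi,f_{n-1})$. This ring has $p^{I_{n-2}}=N(\fm)^{O(k^4)}=e^{O(k^5)}$ elements.
\end{proof}

\subsection{Proof of Proposition \ref{prop-rigid}} \hfill

\medskip
Assume that $\cG_{n-2}$ and the conclusions of Lemmas \ref{lem-large}--\ref{lem-depth} hold. Part (1) is contained in Lemma \ref{lem-large}. Let $Q$ be as in part (2). All the vectors $Q^TK^tb$ have integer entries, so $Q$ is rational by part (1). The lattice $\Lambda=Q\Z^{n-2}$ is invariant under $K$ and contains $b$, and all inner products in $\Lambda$ are integers.

Let $\theta$ be a column of $Q$. Let $\Gamma\subset(\Q/\Z)^{n-2}$ be the finite $\Z[\la]$-module generated by the class of $\theta$, with $\la$ acting as $K$. Every $\omega\in\Gamma$ has a representative in $\Lambda$, so $b\cdot\omega=0$ in $\Q/\Z$. By \eqref{border}, we get $K_{n-1}(\omega,0)=(K\omega,0)$. The Cayley--Hamilton theorem now shows that both $f_{n-2}$ and $f_{n-1}$ annihilate $\Gamma$.

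The module $\Gamma$ is the direct sum of its $\fm$-primary parts, which are cyclic. Suppose that the part at $\fm=(p,\varphi)$ is nonzero. Consider the $K$-invariant space
\[
\Gamma_p=\{w\in\F_p^{n-2}:w/p\in\Gamma\}.
\]
Its elements are reductions of integer vectors in $p\Lambda$. They are therefore orthogonal to one another, to themselves and to $b$. Since $\Gamma$ has a nonzero element annihilated by $\fm$, the map $\varphi(K)$ is singular on $\Gamma_p$. Hence $\Gamma_p\otimes\F_\fm$ contains a nonzero null vector of $K-\la$, which is isotropic and orthogonal to $b$. Thus $\fm$ is unobserved, and it is small by Lemma \ref{lem-large}. Lemmas \ref{lem-few} and \ref{lem-depth} give
\[
|\Gamma|\le e^{O(k^6)}\le e^s.
\]

Consequently $\cA=\operatorname{Hom}(\Gamma,\Q/\Z)$ is admissible. Let $u(x)\in\cA$ be evaluation at the vertex $x$. Then $Ku=\la u$, and $\langle u\rangle=\cA$ because the evaluations separate the points of $\Gamma$. Since $\cG_{n-2}$ holds, $u$ is spread.

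If $\theta$ were not an integer vector, it would define a nontrivial character $\chi$ of $\cA$ with $\chi(u(x))=e^{2\pi i\theta(x)}$. Then $|\theta(x)|\ge1/6$ for at least $\eps n/20$ vertices $x$, which is impossible for a unit vector. Hence $Q$ has integer entries, and so it is a signed permutation matrix. \qed

\section{Applications to heat equations and random walks}\label{sec-walk}

\begin{proof}[Proof of Theorem \ref{thm-walk}]
Any two vertices have a common neighbour, except with probability at most $n^2(1-\eps^2)^{n-2}$. So we may assume that the graph is connected, and that the conclusions of Proposition \ref{prop-rigid} hold whichever two vertices are labelled $n-1$ and $n$. Let $B=\{n-1,n\}$.

We first show that each set of data determines the moments
\begin{equation}\label{moments}
L^t(x,y),\qquad x,y\in B,\quad0\le t\le2n.
\end{equation}
The maps in (1) are convolutions with the restrictions to $B\times B$ of $e^{-tL}$, $-ie^{itL}$ and $(I-L)^{t-1}$, and each of these kernels gives \eqref{moments}. In case (2), the identity
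\[
P^t(x,y)=\sum_{r=1}^t\Prob(\tau^+(x,y)=r)\,P^{t-r}(y,y)
\]
determines $P^t$ on $B\times B$ for $t\le2n$. In case (3), the same numbers are almost surely limits of observed frequencies, by the strong Markov property and the law of large numbers; see \cite[Section 4]{BILL2}. For a vertex $x\in B$ of degree $d\ge1$ we have
\[
(I-P)(x,x)=d/C,\qquad(I-P)^2(x,x)=(d^2+d)/C^2.
\]
These two numbers determine $C$, and we obtain \eqref{moments}.

Now let $\bar L$ be the Laplacian of a finite connected graph on $\bar X\supset B$ with the same moments \eqref{moments}. For $x\in B$, the number $\|f_n(\bar L)e_x\|^2$ is a linear combination of these moments, so it equals $\|f_n(L)e_x\|^2=0$. Thus the moments of $L$ and $\bar L$ satisfy the same recursion, and they agree for all $t$. Letting $t\to\infty$ in $e^{-tL}(x,x)=e^{-t\bar L}(x,x)$ gives $|\bar X|=n$.

By Proposition \ref{prop-rigid}(1), the vectors $L^te_x$ with $x\in B$ and $t\ge0$ span $\R^X$. The vectors $\bar L^te_x$ have the same inner products. Hence $\bar L^te_x\mapsto L^te_x$ defines an orthogonal map $U:\R^{\bar X}\to\R^X$ satisfying \eqref{intertwine} with $\bar\cH=\bar L$. We conclude as in the proof of Theorem \ref{thm-two}.
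\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-stab}]
The numbers $n^tP^t(x,y)$ are integers. So the errors in (1) can be removed by rounding, and the preceding proof applies.

For (2) we use a counting argument of the kind employed by Mandache \cite{Ma}. Call a graph on $X$ \emph{good} if all eigenvalues of $L$, except for one zero, lie in $[n/4,n]$. Almost all graphs are good. Indeed, the upper bound always holds, while for almost all graphs the degrees are $(\frac12+o(1))n$ and the centred adjacency matrix has norm $O(\sqrt n)$, by \cite{FK}. A good graph is connected and satisfies
\[
|P^t(x,y)-1/n|\le(3/4)^t.
\]
Let $m=\lfloor n/2\rfloor$. The numbers $P^t(x,y)$, for $1\le x\le y\le2$ and $1\le t\le m$, define a point of $[0,1]^{3m}$. Divide this cube into at most $(2(4/3)^m)^{3m}\le2^{0.32n^2}$ boxes of side at most $(3/4)^m$. Two good graphs in the same box satisfy the estimate in (2) for all $t$. If the good graphs in a box are all isomorphic, there are at most $n!$ of them. Hence (2) fails for at most $n!\,2^{0.32n^2}=o(2^{n(n-1)/2})$ good graphs.
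\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} M. Belishev, Y. Kurylev, \emph{To the reconstruction of a Riemannian manifold via its spectral data (BC-method)}, Comm. Partial Differential Equations 17 (1992).

\bibitem{BKLRT} I. Benjamini, G. Kozma, L. Lov\'asz, D. Romik, G. Tardos, \emph{Waiting for a bat to fly by (in polynomial time)}, Combin. Probab. Comput. 15 (2006); arXiv:math/0310435.

\bibitem{BILL1} E. Bl{\aa}sten, H. Isozaki, M. Lassas, J. Lu, \emph{Gel'fand's inverse problem for the graph Laplacian}, J. Spectr. Theory 13 (2023).

\bibitem{BILL2} E. Bl{\aa}sten, H. Isozaki, M. Lassas, J. Lu, \emph{Inverse problems for discrete heat equations and random walks for a class of graphs}, arXiv:2107.00494.

\bibitem{Bo} G. Borg, \emph{Eine Umkehrung der Sturm--Liouvilleschen Eigenwertaufgabe}, Acta Math. 78 (1946).

\bibitem{CJMS} M. Campos, M. Jenssen, M. Michelen, J. Sahasrabudhe, \emph{Singularity of random symmetric matrices revisited}, arXiv:2011.03013.

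\bibitem{CLNW} N. Christoffersen, K. Luh, H. Nguyen, J. Wang, \emph{Eigenvalue gaps of the Laplacian of random graphs}, arXiv:2501.00234.

\bibitem{CTV} K. Costello, T. Tao, V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006).

\bibitem{vDH} E. van Dam, W. Haemers, \emph{Which graphs are determined by their spectrum?}, Linear Algebra Appl. 373 (2003).

\bibitem{FJSS} A. Ferber, V. Jain, A. Sah, M. Sawhney, \emph{Random symmetric matrices: rank distribution and irreducibility of the characteristic polynomial}, Math. Proc. Cambridge Philos. Soc. 174 (2023).

\bibitem{FK} Z. F\"uredi, J. Koml\'os, \emph{The eigenvalues of random symmetric matrices}, Combinatorica 1 (1981).

\bibitem{LVW} N. Lvov, A. Van Werde, \emph{On the satisfaction frequency of spectral characterization conditions}, arXiv:2603.26932.

\bibitem{Ma} N. Mandache, \emph{Exponential instability in an inverse problem for the Schr\"odinger equation}, Inverse Problems 17 (2001).

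\bibitem{MW} A. Moradifam, O. Waite, \emph{Inverse wave problems on graphs}, arXiv:2610.21821.

\bibitem{NM} M. Nabi-Abdolyousefi, M. Mesbahi, \emph{A sieve method for consensus-type network tomography}, arXiv:1111.0683.

\bibitem{Ne} P. Nelson, \emph{Almost all matroids are non-representable}, Bull. Lond. Math. Soc. 50 (2018); arXiv:1605.04288.

\bibitem{NW} H. Nguyen, M. M. Wood, \emph{Local and global universality of random matrix cokernels}, arXiv:2210.08526.

\bibitem{TV} T. Tao, V. Vu, \emph{Inverse Littlewood--Offord theorems and the condition number of random discrete matrices}, Ann. of Math. 169 (2009).

\bibitem{WTC} H. van Waarde, P. Tesi, M. K. Camlibel, \emph{Identifiability of undirected dynamical networks: a graph-theoretic approach}, arXiv:1803.05247.

\bibitem{WX} W. Wang, C.-X. Xu, \emph{A sufficient condition for a family of graphs being determined by their generalized spectra}, European J. Combin. 27 (2006).

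\bibitem{X} Z. Xiang, \emph{Almost all graphs are determined by their generalized spectrum}, arXiv:2610.11047.

\end{thebibliography}

\end{document}
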